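# Uniqueness implies existence: best approximation from JB\*-subtriples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for every proper closed subtriple $F$ of a JB\*-triple $E$, some unit vector of $E$ is at distance exactly one from $F$. We deduce that if best approximations from $F$ are unique whenever they exist, then they always exist. We also classify these subtriples. Apart from $0$ and $E$, they are exactly the rank-one subtriples containing a complete tripotent of $E$, and the rank-two subtriples of spin factors. In higher rank we give a sharp lower bound for the failure of uniqueness.

## 1. Introduction

All JB\*-triples are complex, and *subtriple* means norm-closed complex subtriple. For a subtriple $F\subseteq E$ and $x\in E$, put
$$\Pi_F(x)=\{y\in F:\|x-y\|=\operatorname{dist}(x,F)\}.$$
We call $F$ *Čebyšëv* if every $\Pi_F(x)$ has exactly one point, and *semi-Čebyšëv* if every $\Pi_F(x)$ has at most one point. The *rank* of a JB\*-triple is the supremum of the cardinalities of its sets of mutually orthogonal nonzero elements.

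### Previous results

Following work of Robertson and Yost, Pedersen [15] determined the Čebyšëv C\*-subalgebras of C\*-algebras (see also [16, §4]). Jamjoom, Peralta, Siddiqui and Tahlawi proved the following theorem, first for JBW\*-triples [12] and then in general [13]. It is the strongest previous result known to me.

> If $F\ne0$ is a Čebyšëv subtriple of a JB\*-triple $E$, then one of the following holds: (a) $F$ has rank one and dimension at least two; (b) $F=\mathbb Ce$ for a complete tripotent $e$ of $E$; (c) $E$ and $F$ both have rank two; (d) $F$ has rank at least three and $F=E$.

Conditions (a) and (c) are not sufficient, and [12] asks which Hilbert spaces occur in (a). The proofs also depend on the existence of best approximations. This is a real restriction. The kernel of a functional that does not attain its norm is semi-Čebyšëv, simply because no point outside it has a best approximation.

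### New results

Our first theorem shows that subtriples never behave in this way.

**Theorem A.** *If $F$ is a proper subtriple of a JB\*-triple $E$, then there is $x\in E$ with $\|x\|=\operatorname{dist}(x,F)=1$.*

Recall that a *spin factor* is a complex Hilbert space of dimension at least three, with a conjugation $x\mapsto\bar x$, equipped with
$$\{x,y,z\}=\langle x,y\rangle z+\langle z,y\rangle x-\langle x,\bar z\rangle\bar y,\qquad
\|x\|^2=\langle x,x\rangle+\sqrt{\langle x,x\rangle^2-|\langle x,\bar x\rangle|^2}. \tag{1}$$

**Theorem B.** *Let $F$ be a subtriple of a JB\*-triple $E$, with $0\ne F\ne E$. The following are equivalent.*

1. *$F$ is semi-Čebyšëv.*
2. *$F$ is Čebyšëv.*
3. *Every element of $E$ that is orthogonal to some nonzero element of $F$ belongs to $F$.*
4. *One of the following holds:*
   - **(H)** *$F$ has rank one and contains a complete tripotent of $E$;*
   - **(S)** *$E$ is a spin factor and $F$ has rank two.*
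5. *For every $x\in E$ there is $\pi x\in F$ such that*
$$\|x-y\|^2\ge\|x-\pi x\|^2+\tfrac12\|y-\pi x\|^2\qquad(y\in F).$$

*The rank-two subtriples of a spin factor are precisely its closed conjugation-invariant subspaces of dimension at least two.*

**Theorem C.** *Let $n\geq1$, and let $F$ be a proper subtriple of $E$ of rank at least $n+2$. Then there are $x\in E$ and mutually orthogonal norm-one elements $d_1,\dots,d_n\in F$ such that $\|x\|=\operatorname{dist}(x,F)=1$ and*
$$\Big\{\sum_{i=1}^n\lambda_id_i:\ |\lambda_i|\le1\Big\}\subseteq\Pi_F(x).$$
*This is sharp: for each $n$ there is a proper subtriple of rank $n+2$ for which every $\Pi_F(x)$ has complex affine dimension at most $n$.*

Thus Theorem B removes the existence hypothesis from the theorem of [12, 13] and replaces its list by a necessary and sufficient one. Case (H) answers the question in [12]. Theorem C strengthens case (d). To my knowledge, Theorem A and the implication 1⇒2 are new even for C\*-algebras.

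Some parts of Theorem B were known. The implication 2⇒3 is in [13]. The conjugation-invariant subspaces of spin factors, and the lines spanned by complete tripotents of JBW\*-triples, are given as Čebyšëv subspaces in [12].

## 2. Standard facts

General references are [5, 14]. Write $L(a,b)x=\{a,b,x\}$ and $Q(a)x=\{a,x,a\}$. Elements $a,b$ are *orthogonal*, written $a\perp b$, if $L(a,b)=0$. Put $a^\perp=\{x\in E:x\perp a\}$. We use the following facts.

**(F1) Peirce calculus** [9, 10, 14]. We have $\|\{a,b,c\}\|\le\|a\|\|b\|\|c\|$. If $a\perp b$, then $\|a+b\|=\max(\|a\|,\|b\|)$.

For a tripotent $e$, the Peirce projections $P_k(e)$ onto the $k/2$-eigenspaces $E_k(e)$ of $L(e,e)$ are contractive. They satisfy
$$\{E_i(e),E_j(e),E_k(e)\}\subseteq E_{i-j+k}(e),\qquad E_2(e)\perp E_0(e).$$
The operator
$$S_\mu(e)=\mu^2P_2(e)+\mu P_1(e)+P_0(e)$$
is an isometric automorphism for $|\mu|=1$. By the maximum principle, it is contractive for $|\mu|\le1$. The space $E_2(e)$ is a JB\*-algebra with unit $e$, product $\{x,e,y\}$ and involution $Q(e)$, and this structure induces the original triple product.

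The tripotent $e$ is *complete* if $E_0(e)=0$, *unitary* if $E_2(e)=E$, and *minimal* if $E_2(e)=\mathbb Ce\neq0$. In a unital JB\*-algebra, $\exp(ih)$ is unitary for every self-adjoint $h$.

**(F2) Biduals and functional calculus.** The bidual $E^{**}$ is a JBW\*-triple with separately weak\*-continuous product. For a closed subspace $V\subseteq E$, we identify $V^{**}$ with its weak\* closure. By Hahn–Banach, $\operatorname{dist}(x,V^{**})=\operatorname{dist}(x,V)$ for $x\in E$.

For $a\in E$ and a continuous function $f$ on $[0,\|a\|]$ with $f(0)=0$, the element $f(a)$ lies in the subtriple generated by $a$. This calculus extends to bounded Borel functions vanishing at $0$, with values in the weak\* closure of that subtriple. The range tripotent is $r(a)=\chi_{(0,\infty)}(a)$, and
$$a^\perp=E\cap E^{**}_0(r(a)).$$
We write $a_\varepsilon$ for the element corresponding to $t\mapsto\max(t-\varepsilon,0)$.

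**(F3) Inner ideals.** A subspace $J$ is an *inner ideal* if $\{J,E,J\}\subseteq J$. The inner ideal $E(a)=\overline{Q(a)E}$ is a weak\*-dense JB\*-subalgebra of $E_2^{**}(r(a))$ [3, Proposition 2.1]. Every weak\*-closed inner ideal of a JBW\*-triple is the range of a contractive projection [7, 8].

**(F4) Functionals** [9, Lemma 1.6 and Propositions 1, 2, 4]. If $e$ is a tripotent and $\|\varphi\|=\varphi(e)=1$, then $\varphi=\varphi P_2(e)$.

Every norm-one normal functional $\varphi$ on a JBW\*-triple $M$ has a *support tripotent* $s$. It satisfies $\varphi(s)=1$, and every $z$ with $\|z\|=\varphi(z)=1$ lies in $s+M_0(s)$.

The formula $P_2(v)=\varphi(\cdot)v$ gives a bijection between the extreme points $\varphi$ of the unit ball of $E^*$ and the minimal tripotents $v$ of $E^{**}$.

**(F5) Kadison transitivity** [4]. Every extreme point of the unit ball of $E^*$ attains its norm on $E$.

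**(F6) Shirshov–Cohn** [11, Theorem 7.2.5], [18]. A JB\*-algebra generated by its unit and two self-adjoint elements is isometrically \*-isomorphic to a closed unital Jordan \*-subalgebra of some $B(H)$.

**(F7) Finite rank** [2], [12, §3]. JB\*-triples of finite rank are reflexive. Those of rank one are Hilbert spaces with product $\frac12(\langle x,y\rangle z+\langle z,y\rangle x)$.

## 3. Proof of Theorem A

### 3.1. Triples with a unitary element

Durán, Mata-Lorenzo and Recht [6] showed that minimal liftings generate curves that are shortest up to length $\pi/2$ in quotients of unitary groups. Their theorem suggests the following argument. We use only approximate minimizers, and repeatedly prolong the corresponding curves to length $\pi/2$. The successive displacements turn out to be summable.

**Proposition 1.** *Let $A$ be a unital JB\*-algebra and $B$ a proper subtriple of $A$. Then some unitary $u\in A$ satisfies $\operatorname{dist}(u,B)=1$.*

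*Proof.* Write $d(u)=\operatorname{dist}(u,B)$. Clearly $d(u)\le1$ for every unitary $u$.

**Claim.** *Suppose that $u$ is unitary and $d(u)=\sin\tau$, where $0<\tau<\pi/2$. Then there are unitaries $u_n$ with $\|u_n-u\|\le\pi/2-\tau$ and $d(u_n)\to1$.*

Give $A=A_2(u)$ the JB\*-algebra structure with unit $u$. Choose $b_n\in B$ with
$$\|u-b_n\|=\sin\tau_n,\qquad \tau\le\tau_n<\pi/2,\qquad\tau_n\to\tau.$$
By (F6), we may represent the JB\*-algebra $C_n$ generated by $u$ and $b_n$ on a Hilbert space, with $u=1$. The operator $b_n$ is invertible, so $b_n=v_n|b_n|$ with $v_n$ unitary. The operator $v_n=b_n(b_n^*b_n)^{-1/2}$ is a norm limit of linear combinations of odd triple powers of $b_n$. Hence $v_n\in B\cap C_n$.

Let $\lambda$ belong to the spectrum of $v_n$. Choose unit vectors $\xi_j$ with $(v_n^*-\bar\lambda)\xi_j\to0$. Along a subsequence,
$$\langle b_n\xi_j,\xi_j\rangle=\langle|b_n|\xi_j,v_n^*\xi_j\rangle\longrightarrow\rho\lambda$$
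for some $\rho>0$. Thus $|1-\rho\lambda|\le\sin\tau_n$, which forces $|\arg\lambda|\le\tau_n$. Therefore $v_n=\exp(-i\tau_nh_n)$ for a self-adjoint contraction $h_n\in C_n$.

Define linear contractions $\Phi_n:C[-1,1]\to A$ by $\Phi_n(f)=v_nf(h_n)$. Then
$$\Phi_n(1)=v_n\in B,\qquad\Phi_n(e^{i\tau_nt})=u.$$
The element $u_n=\Phi_n(e^{i\pi t/2})=\exp\big(i(\pi/2-\tau_n)h_n\big)$ is unitary, and $\|u_n-u\|\le\pi/2-\tau$.

Choose a norm-one $\varphi\in A^*$ that vanishes on $B$ and satisfies $\varphi(u)=\sin\tau$. After passing to a subsequence, $\varphi\Phi_n$ converges weak\* to a measure $\nu$ on $[-1,1]$ with
$$\|\nu\|\le1,\qquad\int1\,d\nu=0,\qquad\int(e^{i\tau t}-\cos\tau)\,d\nu=\sin\tau.$$
On $[-1,1]$ we have
$$|e^{i\tau t}-\cos\tau|^2=1-2\cos\tau\cos\tau t+\cos^2\tau\le\sin^2\tau,$$
with equality only at $t=\pm1$. Hence $\nu$ is carried by $\{\pm1\}$, and the two integral identities give $\nu=(\delta_1-\delta_{-1})/(2i)$. Consequently,
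$$d(u_n)\ge|\varphi(u_n)|\longrightarrow\Big|\int e^{i\pi t/2}\,d\nu\Big|=1.$$
This proves the claim.

The unitaries span $A$, so there is a unitary $w_0\notin B$. Apply the claim repeatedly, stopping if distance one is reached. If it is never reached, we obtain unitaries $w_k$, $k\ge1$, with
$$d(w_k)\ge\sin(\pi/2-2^{-k}),\qquad\|w_{k+1}-w_k\|\le2^{-k}.$$
They converge in norm to a unitary at distance one from $B$. ∎

### 3.2. Inner ideals

We next adapt the classical fact that a proper closed one-sided ideal of a C\*-algebra is annihilated by a pure state. Statements of this kind are familiar from Stone–Weierstrass theory, and we include a proof of the one we need.

**Proposition 2.** *Theorem A holds when $F$ is an inner ideal.*

*Proof.* We may assume that $E$ is separable. To see this, start with the subtriple $G_1$ generated by an element outside $F$. By adjoining countably many elements of $F$ at each step, construct increasing separable subtriples $G_k$ with
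$$\operatorname{dist}(y,F\cap G_{k+1})=\operatorname{dist}(y,F)\qquad(y\in G_k).$$
Then replace $E$ by $G=\overline{\bigcup_k G_k}$ and $F$ by $F\cap G$.

Put $M=E^{**}$ and $J=F^{**}$. Then $J$ is a weak\*-closed inner ideal, so there is a contractive projection $P$ of $M$ onto $J$. Note that $M_2(e)\subseteq J$ for every tripotent $e\in J$. We regard elements of $E^*$ as normal functionals on $M$.

*Step 1. If $e\in J$ is a tripotent and $\theta\in E^*$ satisfies $\theta=\theta P_2(e)$, then $\theta P=\theta$.*

Assume $\|\theta\|=1$. There is a tripotent $s\in M_2(e)\subseteq J$ with $\theta(s)=1$. Applying (F4) to both $\theta P$ and $\theta$ gives
$$\theta P=\theta PP_2(s)=\theta P_2(s)=\theta.$$

*Step 2. Let $0<\delta<1$. If $\psi\in E^*$ and $a\in F$ have norm at most one and $\operatorname{Re}\psi(a)\ge1-\delta/2$, then $\|\psi-\psi P\|\le8\sqrt\delta$.*

Put $e=r(a)\in J$. Since $\|2a-e\|\le1$, we have $\operatorname{Re}\psi(e)\ge1-\delta$. For a unit vector $z\in M_0(e)$ we have $\|e+z\|=1$, so $\operatorname{Re}\psi(z)\le\delta$. Thus $\|\psi P_0(e)\|\le\delta$.

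For a unit vector $z\in M_1(e)$, put $D=2(L(z,e)-L(e,z))$. By polarization $iD$ is hermitian, so $\exp(tD)$ is isometric for real $t$. Since $De=z$ and $\|D^2e\|\le4$, Taylor's formula gives $\|e+tz\|\le1+2t^2$. Taking $t=\sqrt\delta$ yields $\operatorname{Re}\psi(z)\le3\sqrt\delta$.

It follows that $\|\psi-\psi P_2(e)\|\le4\sqrt\delta$. By Step 1,
$$\psi-\psi P=(\psi-\psi P_2(e))(I-P),$$
which proves the estimate.

*Step 3. Some extreme point $\varphi$ of the unit ball of $E^*$ satisfies $\|\varphi|_F\|<1$.*

Suppose not, and take a norm-one $\psi\in E^*$ vanishing on $F$. Then $\psi P=0$. By Choquet's theorem, $\psi$ is the barycentre of a probability measure $\nu$ on the extreme points.

Let $(a_j)$ be dense in the unit ball of $F$. By our supposition, the extreme points can be partitioned into Borel sets
$$K_j\subseteq\{\varphi:\operatorname{Re}\varphi(a_j)>1-\delta/2\}.$$
Omitting null sets, we get $\psi=\sum_j\nu(K_j)\psi_j$, where $\psi_j$ is the barycentre of the normalized restriction of $\nu$ to $K_j$. This series converges in norm, and Step 2 applies to each $\psi_j$. Hence $1=\|\psi-\psi P\|\le8\sqrt\delta$, which is false for small $\delta$.

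*Step 4. Some extreme point of the unit ball of $E^*$ vanishes on $F$.*

Take $\varphi$ from Step 3. We may assume $\varphi|_J\ne0$. Let $e\in J$ be the support tripotent of the normalization of $\varphi|_J$, and put $\varphi_j=\varphi P_j(e)$. Then $\varphi_0$ and $\varphi_1$ vanish on $J$. Also $\|\varphi_2\|\le\|\varphi|_J\|<1$, so $\varphi\ne\varphi_2$.

Let $v$ be the minimal tripotent associated with $\varphi$, so that $Q(v)y=\overline{\varphi(y)}v$. Put $v_j=P_j(e)v$. Applying the automorphism $S_\mu(e)$ gives
$$Q\Big(\sum_j\mu^jv_j\Big)y=\Big(\sum_j\mu^j\overline{\varphi_j(y)}\Big)\sum_j\mu^jv_j\qquad(|\mu|=1,\ y\in M).$$
Both sides are polynomials in $\mu$. Let $k$ be the least index with $v_k\ne0$. Comparing the lowest coefficients shows that $\varphi_j=0$ for $j<k$, and that
$$Q(v_k)y=\overline{\varphi_k(y)}\,v_k\qquad(y\in M).$$
Since $\varphi\ne\varphi_2$, we have $k\le1$. The last identity shows that $v_k/\|v_k\|$ is a minimal tripotent with associated functional $\varphi_k/\|v_k\|$. This functional is extreme and vanishes on $F$.

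By (F5), the functional from Step 4 takes the value $1$ at a unit vector $x\in E$. Then $\operatorname{dist}(x,F)=1$. ∎

### 3.3. The general case

Suppose that $E(a_\varepsilon)\subseteq F$ for all $a\in F$ and $\varepsilon>0$. Letting $\varepsilon\to0$ gives $Q(a)E\subseteq F$. By polarization, $F$ is an inner ideal, and Proposition 2 applies.

Otherwise, choose $a\in F$ and $\varepsilon>0$ such that $b=a_\varepsilon$ satisfies $E(b)\not\subseteq F$. Put $e=r(b)\in F^{**}$. By (F3),
$$B=F(b)+\mathbb Ce\ \subseteq\ A=E(b)+\mathbb Ce$$
are unital JB\*-subalgebras of $E_2^{**}(e)$. They are different, because $B\cap E\subseteq F^{**}\cap E=F$.

Proposition 1 gives a unitary $u\in A$ with $\operatorname{dist}(u,B)=1$. We can write $u=y+\lambda e$ with $y\in E(b)$ and $|\lambda|\le1$. Indeed, if $e\in E(b)$, take $\lambda=0$. Otherwise the coefficient of $e$ is a character of $A$, and hence is contractive.

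The contraction $P_2(e)$ fixes $y$ and maps $F^{**}$ onto $F_2^{**}(e)=F(b)^{**}$. Therefore
$$\operatorname{dist}(y,F)=\operatorname{dist}(y,F^{**})=\operatorname{dist}(y,F(b)^{**})=\operatorname{dist}(y,F(b)).$$
Since $F(b)\subseteq B\subseteq F^{**}$, this common value equals $\operatorname{dist}(y,B)=1$.

Finally, let $c=f(a)\in F$, where $f(t)=\min(t/\varepsilon,1)$. Then $c-e\perp e$ and $\|c-e\|\le1$. The element
$$x=y+\lambda c=u+\lambda(c-e)$$
belongs to $E$. It has norm one by orthogonality, and $\operatorname{dist}(x,F)=\operatorname{dist}(y,F)=1$. This proves Theorem A. ∎

## 4. Localization and the polydisc

Since $F$ may have no nonzero tripotents, we replace Peirce projections by the Bergman operators
$$T_c=I-2L(c,c)+Q(c)^2.$$
Clearly $T_c$ fixes $c^\perp$ pointwise, and $T_cF\subseteq F$ when $c\in F$.

**Lemma 3.** *For elements $c,c_i$ of the closed unit ball of $E$, the following hold.*

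- (a) *$\|T_c\|\le1$.*
- (b) *If $c=f(a)$, where $0\le f\le1$ and $f=1$ on $[\varepsilon,\infty)$, then $T_cE\subseteq a_\varepsilon^\perp$.*
- (c) *If $c_1,\dots,c_m$ are mutually orthogonal, then the $T_{c_i}$ commute, and $(I-T_{c_i})(I-T_{c_j})(I-T_{c_k})=0$ for distinct $i,j,k$.*

*Proof.* Work in $M=E^{**}$. Approximating uniformly by step functions in the functional calculus, it suffices to consider elements $c=\sum_{i=1}^N\lambda_ie_i$, where the $e_i$ are orthogonal tripotents and $0\le\lambda_i\le1$.

Put $\lambda_0=0$, and let $M=\bigoplus_{0\le i\le j\le N}M_{ij}$ be the joint Peirce decomposition. On $M_{ij}$, the operators $2L(c,c)$ and $Q(c)^2$ act as the scalars $\lambda_i^2+\lambda_j^2$ and $\lambda_i^2\lambda_j^2$. Thus $T_c$ acts as $(1-\lambda_i^2)(1-\lambda_j^2)$. Equivalently,
$$T_c=\prod_{i=1}^NS_{1-\lambda_i^2}(e_i),$$
with commuting contractive factors. This proves (a).

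In (b), we can choose every approximant to contain $r(a_\varepsilon)$ with coefficient one. One of the factors is then $P_0(r(a_\varepsilon))$.

For (c), use a single joint Peirce decomposition for the approximants of all the $c_i$. On each summand all the operators are scalars, and at most two of them differ from the identity. ∎

**Lemma 4.** *Suppose that $b\in F$ and $b^\perp\not\subseteq F$. For every $\varepsilon>0$ there is $x\in b_\varepsilon^\perp$ with $\|x\|=\operatorname{dist}(x,F)=1$.*

*Proof.* The subtriples $b_\delta^\perp$ increase with $\delta$. Hence
$$G=\overline{\bigcup_{0<\delta<\varepsilon}b_\delta^\perp}$$
is a subtriple with $b^\perp\subseteq G\subseteq b_\varepsilon^\perp$. In particular, $F\cap G\ne G$.

Let $y\in b_\delta^\perp$ and $\delta<\delta'<\varepsilon$. Take $c=f(b)$, where $f$ is continuous, $0\le f\le1$, $f=0$ on $[0,\delta]$, and $f=1$ on $[\delta',\infty)$. By Lemma 3, the contraction $T_c$ fixes $y$ and maps $F$ into $F\cap G$. Hence
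$$\operatorname{dist}(y,F)=\operatorname{dist}(y,F\cap G).$$
By continuity, this holds for every $y\in G$. Now apply Theorem A to $F\cap G\subset G$. ∎

**Proof of the first assertion of Theorem C.** Choose mutually orthogonal norm-one elements $a_1,\dots,a_{n+2}\in F$. With $f(t)=\min(2t,1)$, put
$$T_i=T_{f(a_i)},\qquad b_i=2(a_i)_{1/2}.$$
By Lemma 3, $T_iE\subseteq b_i^\perp$ and
$$I=\prod_i\big(T_i+(I-T_i)\big)=\sum_{|K|\le2}\ \prod_{i\in K}(I-T_i)\prod_{i\notin K}T_i.$$
Apply this identity to an element outside $F$. At least one summand lies outside $F$, and that summand is orthogonal to at least $n$ of the $b_i$. After relabelling, $b=b_1+\dots+b_n$ therefore satisfies $b^\perp\not\subseteq F$.

Lemma 4 gives $x\perp b_{1/2}$ with $\|x\|=\operatorname{dist}(x,F)=1$. The elements $d_i=2(b_i)_{1/2}$, $i\le n$, are mutually orthogonal and have norm one. Since $r(d_i)\le r(b_{1/2})$, they are also orthogonal to $x$. Thus $\|x-\sum\lambda_id_i\|=1$ whenever all $|\lambda_i|\le1$. ∎

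Sharpness is proved in Section 6.

## 5. Proof of Theorem B

The implications 5⇒2⇒1 are immediate.

### 1⇒3

Suppose that $0\ne b\in F$ and $b^\perp\not\subseteq F$. Apply Lemma 4 with $\varepsilon=\|b\|/2$. Both $0$ and $b_\varepsilon/\|b_\varepsilon\|$ are best approximations to the resulting element $x$, contrary to condition 1.

### 3⇒4

If $F$ had rank at least three, the proof of Theorem C would give $x\notin F$ orthogonal to a nonzero $d_1\in F$. So $F$ has rank one or two, and is reflexive.

If $F$ has rank one, any unit vector $e\in F$ is a tripotent. Condition 3 gives $E_0(e)=F_0(e)=0$, so (H) holds.

Suppose that $F$ has rank two. We first record a consequence of condition 3. If $f,g\in F$ are orthogonal nonzero tripotents, then $E_0(g)$ is contained in $F$ and so must have rank one. Since $E_2(f)\subseteq E_0(g)$, (F7) gives
$$E_0(g)\text{ is a Hilbert space, and }E_2(f)=\mathbb Cf. \tag{2}$$

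By reflexivity, $F$ contains the range tripotents of its elements. Hence it contains orthogonal nonzero tripotents $e_1,e_2$. By (2), their joint Peirce decomposition is
$$E=\mathbb Ce_1\oplus\mathbb Ce_2\oplus E_{12}\oplus E_{01}\oplus E_{02}.$$
All summands other than $E_{12}$ lie in $F$, by condition 3. Therefore $E_{12}\not\subseteq F$.

We claim that $E_{01}=0$. Otherwise, take a unit vector $w\in E_{01}$. In the Hilbert space $E_0(e_2)$ it is perpendicular to $e_1$. Thus $w\in F$ is a tripotent, and
$$e_1\in E_1(w),\qquad e_2\in E_0(w),\qquad E_2(w)=\mathbb Cw,$$
where the last equality follows from (2).

By the Peirce rules, $L(w,w)$ preserves $E_{12}$. Since $E_{12}\cap\mathbb Cw=0$, each $z\in E_{12}$ can be written as $z_0+z_1$ with $z_j\in E_{12}\cap E_j(w)$. Condition 3 gives $z_0\in F$. The Peirce rules for $w$ give
$$Q(e_1+e_2)z_1=2\{e_1,z_1,e_2\}\in E_0(w)\subseteq F.$$
Hence $z_1=Q(e_1+e_2)^2z_1\in F$. We have shown $E_{12}\subseteq F$, a contradiction. So $E_{01}=0$, and by symmetry $E_{02}=0$.

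Thus $E=\mathbb Ce_1\oplus\mathbb Ce_2\oplus E_{12}$ is a JB\*-algebra of dimension at least three, with unit $1=e_1+e_2$. For a nonzero self-adjoint $z\in E_{12}$, we have $z\circ e_i=z/2$ and $z^2=\alpha e_1+\beta e_2$ with $\alpha,\beta\geq0$. The Jordan identity
$$z\circ(z^2\circ e_1)=z^2\circ(z\circ e_1)$$
gives $\alpha/2=(\alpha+\beta)/4$, so $\alpha=\beta$.

It follows that $v^2=\|v\|^2\,1$ for every $v$ in $V=\mathbb R(e_1-e_2)\oplus(E_{12})_{sa}$. Hence $V$ is a real Hilbert space with $v\circ v'=\langle v,v'\rangle1$. Therefore $E=\mathbb C1\oplus(V+iV)$ is a spin factor, the conjugation in (1) being the one that fixes $\mathbb R1\oplus iV$. This is (S).

### Rank-two subtriples of spin factors

Let $a,z$ be nonzero orthogonal elements of a spin factor. They are linearly independent, and $\{a,a,z\}=0$ reads
$$\langle a,a\rangle z+\langle z,a\rangle a=\langle a,\bar z\rangle\bar a.$$
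Thus $\langle a,\bar z\rangle\ne0$ and $z\in\operatorname{span}\{a,\bar a\}$. The latter shows that the rank is at most two. If a subtriple $F$ contains $a$ and $z$, then the formula for $\{a,y,z\}$ shows that $\bar y\in F$ for all $y\in F$.

Conversely, a closed conjugation-invariant subspace of dimension at least two is a subtriple. It contains orthonormal vectors $f,g$ fixed by the conjugation, and $f+ig\perp f-ig$. So it has rank two.

### 4⇒5 in case (S)

Let $\pi$ be the Hilbert-space projection onto $F$. Take $\eta\in F$ and $\xi\in\ker\pi$. Since $F$ is conjugation-invariant, both $\alpha(x)=\langle x,x\rangle$ and $\beta(x)=\langle x,\bar x\rangle$ are additive on the pair $\xi,\eta$.

Put $\gamma=(\alpha^2-|\beta|^2)^{1/2}$. The triangle inequality in Euclidean $\mathbb C\oplus\mathbb R$ gives
$$|\beta(\xi)+\beta(\eta)|^2+(\gamma(\xi)+\gamma(\eta))^2\le(\alpha(\xi)+\alpha(\eta))^2.$$
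Hence $\gamma(\xi+\eta)\ge\gamma(\xi)+\gamma(\eta)$. By (1),
$$\|\xi+\eta\|^2\ge\|\xi\|^2+\|\eta\|^2.$$
Taking $\xi=x-\pi x$ and $\eta=\pi x-y$ proves condition 5, even with constant $1$.

### 4⇒5 in case (H)

First, every unit vector $f\in F$ is complete in $E$. Let $e_0\in F$ be complete in $E$. After multiplying $f$ by a unimodular scalar, assume $\langle e_0,f\rangle\ge0$. Then $g=(e_0+f)/\|e_0+f\|$ is a tripotent. The automorphism $S_{-1}(g)$ of $E$ fixes $e_0+f$ and negates $e_0-f$. It therefore maps $e_0$ to $f$, so $f$ is complete.

The required inequality is a version of Stampfli's Pythagorean relation [17]. We prove it using the form introduced by Barton and Friedman [1].

Since $F$ is reflexive, each $x\notin F$ has a best approximation $\pi x$. After translating and scaling, assume $\pi x=0$ and $\|x\|=1$. Choose a norm-one $\varphi\in E^*$ that vanishes on $F$ and satisfies $\varphi(x)=1$. Let $s\in E^{**}$ be its support tripotent, and put
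$$[y,z]=\varphi\{y,z,s\}.$$
This form is hermitian, because each $L(y,y)$ is hermitian, and $[y,y]\le\|y\|^2$. By (F4), $x-s\perp s$ and $\varphi=\varphi P_2(s)$. Hence $[y,x]=\varphi(y)$ for all $y$.

A unit vector $e\in F$ is complete in $E$, and hence in $E^{**}$. Thus $L(e,e)=I-\frac12P_1(e)$, and
$$[e,e]=1-\tfrac12\varphi(P_1(e)s)\ge\tfrac12.$$
Since $[x,x]=1$ and $[e,x]=0$, we obtain
$$\|x-te\|^2\ge[x-te,x-te]\ge1+\tfrac12t^2\qquad(t\ge0).$$
This proves condition 5 and completes the proof of Theorem B. ∎

## 6. Sharpness and C\*-algebras

**Sharpness in Theorem C.** Let $D_2$ be the diagonal subalgebra of $M_2(\mathbb C)$. Since $M_2(\mathbb C)$ is a spin factor, $D_2$ is Čebyšëv. Take
$$E=M_2(\mathbb C)\oplus_\infty\ell_\infty^n,\qquad F=D_2\oplus_\infty\ell_\infty^n.$$
Then $F$ has rank $n+2$, and $\operatorname{dist}((m,t),F)=\operatorname{dist}(m,D_2)$. All best approximations to $(m,t)$ therefore have the same first coordinate. They lie in a complex affine space of dimension $n$. ∎

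Finally, Pedersen's classification holds without any existence assumption.

**Corollary 5.** *Let $B$ be a C\*-subalgebra of a C\*-algebra $A$, with $0\ne B\ne A$. Then $B$ is semi-Čebyšëv if and only if either $A$ is unital and $B=\mathbb C1$, or the pair $(A,B)$ is isomorphic to $(M_2(\mathbb C),D_2)$.*

*Proof.* Both pairs satisfy condition 4 of Theorem B. For the converse, recall that reflexive C\*-algebras are finite-dimensional.

In case (H), $B=\mathbb Cp$ for a projection $p$ with $(1-p)A(1-p)=0$. Hence $p$ is the unit of $A$.

In case (S), $A$ is finite-dimensional, of rank two and of dimension at least three. Hence $A\cong M_2(\mathbb C)$, whose proper C\*-subalgebras of rank two are unitarily conjugate to $D_2$. ∎
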